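\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\e{\varepsilon}
\def\om{\omega}
\def\bom{\boldsymbol{\omega}}
\def\la{\lambda}
\def\La{\Lambda}
\def\p{\partial}
\def\vp{\varphi}
\def\RR{\mathbb{R}}
\def\Odr{\mathcal{O}}
\def\hs{\mathcal{S}}
\def\He{\mathcal{H}_\e}
\def\Ho{\mathcal{H}_0}
\def\he{\mathfrak{h}_\e}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\be{\mathbf{e}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Complete asymptotics for flattened hypersurfaces]{On the complete asymptotics of the spectrum of flattened compact hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

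\begin{abstract}
We obtain complete asymptotic expansions for the Laplace--Beltrami eigenvalues of a compact hypersurface compressed by a factor $\e$ onto a double-sided flat domain. The edge need not be planar, and the tangency along it may have any constant finite order. For simple tangency, the eigenvalues near a limiting eigenvalue are given to all orders by a symmetric matrix power series in $\e^2$ and $\e^2\ln\e$. The form of the expansion proposed by Borisov and Freitas is shown to hold when the leading correction has simple spectrum, and to fail in general, even for strictly convex surfaces. We also find the exact rate of convergence of the resolvent.
\end{abstract}

\maketitle

\section{Introduction}

When a Euclidean domain is compressed in one direction, its Dirichlet eigenvalues tend to infinity, and their asymptotics are known in some detail \cite{bofr1,bofr2,frso}. The boundary $\hs_\e$ of such a domain behaves differently. As the compression factor $\e$ goes to zero, it collapses onto two copies of a flat domain $\om$ glued along $\p\om$, and its Laplace--Beltrami eigenvalues stay bounded.

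This problem was studied by Borisov and Freitas \cite{BF}. They assumed that the edge, that is, the set where the direction of compression is tangent to the hypersurface, lies in a hyperplane orthogonal to this direction, and that the tangency is simple. They showed that the resolvent converges at the rate $\Odr(\e^{2/3})$ and that the limiting spectrum is the union of the Dirichlet and Neumann spectra of $\om$. Their main result is the expansion
\begin{equation}\label{old}
\la_i(\e)=\la+\e^2\ln\e\,\mu_i\Big(\frac1{\ln\e}\Big)+\Odr(\e^{2+\varrho}),\qquad \varrho<\tfrac12,
\end{equation}
where the $\mu_i$ are the eigenvalues of an explicit matrix $\La^{(0)}+\La^{(1)}/\ln\e$. Ellipsoids degenerating to disks were later considered numerically in \cite{EK}, but we know of no improvement of \eqref{old}.

The ellipse with semi-axes $1$ and $\e$ indicates what lies beyond \eqref{old}. Its eigenvalues are determined by its perimeter, an elliptic integral of the form $4-2\e^2\ln\e\,(1+\ldots)+\ldots$, where the dots stand for power series in $\e^2$ without constant term. The eigenvalues are thus power series in $\e^2$ and $\e^2\ln\e$, beginning with $\la(1+\e^2\ln\e)$. It was suggested in \cite[Sec.~2]{BF}, without proof, that in general
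\begin{equation}\label{conj}
\la_i(\e)\sim\la+\sum_{j=1}^\infty\e^{2j}\ln^j\e\;\mu_i^{(j)}\Big(\frac1{\ln\e}\Big)
\quad\text{with $\mu_i^{(j)}$ holomorphic at zero.}
\end{equation}

We settle this question. An expansion of this form always exists with \emph{meromorphic} $\mu_i^{(j)}$. These functions are polynomials if $\la$ is simple, and holomorphic if $\La^{(0)}$ has simple spectrum. In general poles do occur, already at order $\e^6$, so that \eqref{conj} is false as it stands. The remainder in \eqref{old} is $\Odr(\e^4\ln^2\e)$, the resolvent converges at the rate $\e$, and both bounds are optimal. We also dispense with the planarity of the edge and allow a tangency of any even order $q$. For $q\geqslant4$ the complete expansion is in powers of $\e^{1/(q-1)}$ and $\ln\e$, and its first correction, of order $\e^{q/(q-1)}$, has no logarithm.

The proof of \eqref{old} in \cite{BF} uses matched asymptotic expansions. We work instead on a manifold with corners and solve model problems on its faces. This general method goes back to Melrose, and its use for quasimodes is explained by Grieser \cite{Gr}. Expansions with logarithms at a corner where the parameter is the product of two coordinates appear, in another problem, in the work of Melrose and Zhu \cite{MZ}. What is specific here is a choice of coordinates in which that parameter is $\e^2$ rather than $\e$, together with a control of the degrees of the logarithms.

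Section~\ref{formulation} contains the precise statements. In Section~\ref{prelim} we introduce the coordinates and the function spaces. The resolvent is treated in Section~\ref{resolvent}, and the expansions and the counterexample in Section~\ref{expansions}.

\section{Problem formulation and main results}\label{formulation}

Let $\om\subset\RR^n$, $n\geqslant2$, be a bounded domain with $C^\infty$ boundary. We write $s$ for a point of $\p\om$, $ds$ for the surface measure, $\nu(s)$ for the inward normal and $\tau$ for the distance to $\p\om$. Given $h_\pm\in C^\infty(\om)\cap C(\overline\om)$, put
\[
\hs_\e:=\{(x',\e h_+(x')):x'\in\overline\om\}\cup\{(x',-\e h_-(x')):x'\in\overline\om\}.
\]
We make two assumptions.
\begin{enumerate}
\item[(A1)] $h_++h_->0$ in $\om$, and $h_+=-h_-=h_0$ on $\p\om$, where $h_0\in C^\infty(\p\om)$.
\item[(A2)] There is an even integer $q\geqslant2$ such that, near the edge $\Gamma:=\{(s,h_0(s))\}$, the set $\hs_1$ is given by
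\[
x'=s+a(\zeta,s)\nu(s),\qquad x_{n+1}=h_0(s)+\zeta,\qquad|\zeta|<\zeta_0,
\]
where $a=\zeta^q\,\widetilde a(\zeta,s)$ and $\widetilde a$ is smooth and positive.
\end{enumerate}
The setting of \cite{BF} is the case $q=2$, $h_0=0$. Throughout the paper
\begin{gather*}
k:=q-1,\qquad a_q(s):=\widetilde a(0,s),\qquad c(s):=(q\,a_q(s))^{-1/k},\\
\eta:=\e^{1/k},\qquad L:=\ln\eta,\qquad
t:=\begin{cases}\e^2,&q=2,\\ \eta,&q\geqslant4.\end{cases}
\end{gather*}

Let $\He=-\Delta_\e$ be the Laplace--Beltrami operator on $\hs_\e$, and let $\he$ be its sesquilinear form on $W_2^1(\hs_\e)$. By $\bom$ we denote the double-sided domain consisting of two copies of $\om$. Projecting the two sheets onto $\om$, we identify a function on $\hs_\e$ with a pair $v=(v_+,v_-)$ on $\bom$; for instance, $h:=(h_+,-h_-)$. Integrals over $\bom$ are sums over both sides. The limiting operator $\Ho$ in $L_2(\bom)$ acts as $-\Delta$ on the pairs $v_\pm\in W_2^2(\om)$ satisfying
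\begin{equation}\label{trans}
v_+=v_-,\qquad\p_\tau v_+=-\p_\tau v_-\qquad\text{on }\p\om.
\end{equation}
Passing to $v_+\mp v_-$ shows that $\Ho$ is the direct sum of the Dirichlet and Neumann Laplacians on $\om$.

\begin{theorem}\label{thres}
For each $z\in\mathbb{C}\setminus[0,\infty)$ there is $C>0$ such that, for small $\e$,
\[
C^{-1}\e^{\frac q{2(q-1)}}\leqslant\|(\He-z)^{-1}-(\Ho-z)^{-1}\|_{L_2(\hs_\e)\to W_2^1(\hs_\e)}\leqslant C\e^{\frac q{2(q-1)}}.
\]
For every $j$, the $j$-th eigenvalue of $\He$ converges to the $j$-th eigenvalue of $\Ho$.
\end{theorem}

Fix an eigenvalue $\la$ of $\Ho$ of multiplicity $m$, with real orthonormal eigenfunctions $\psi_1,\ldots,\psi_m$. Let $\la_1(\e)\leqslant\ldots\leqslant\la_m(\e)$ be the eigenvalues of $\He$ converging to $\la$. Denote by $\Psi_i^{(0)}$ and $\Psi_i^{(1)}$ the boundary values of $\psi_{i,+}$ and $\p_\tau\psi_{i,+}$, and set
\[
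\Theta_{ij}:=\Psi_i^{(1)}\Psi_j^{(1)}+\la\Psi_i^{(0)}\Psi_j^{(0)}-\nabla\Psi_i^{(0)}\cdot\nabla\Psi_j^{(0)},
\qquad\La^{(0)}_{ij}:=\int_{\p\om}c\,\Theta_{ij}\,ds.
\]
For $q=2$ we have $c=1/(2a_2)$, and we also need the matrix from \cite{BF}
\begin{align*}
\La^{(1)}_{ij}:={}&-\lim_{\delta\to+0}\bigg[\int_{\bom\cap\{\tau>\delta\}}\Big((\nabla h\cdot\nabla\psi_i)(\nabla h\cdot\nabla\psi_j)\\
&\qquad\qquad+\frac{|\nabla h|^2}2(\la\psi_i\psi_j-\nabla\psi_i\cdot\nabla\psi_j)\Big)dx'+\frac{\ln\delta}2\La^{(0)}_{ij}\bigg]\\
&-\int_{\p\om}\frac{1+4\ln2+\ln a_2}{4a_2}\,\Theta_{ij}\,ds.
\end{align*}
Our main result is the following.

\begin{theorem}\label{thmain}
There are real symmetric $m\times m$ matrices $\La_j(L)$, $j\geqslant1$, polynomial in $L$ of degree at most $j$, such that for every $N$ the number $\la_i(\e)-\la$ differs from the $i$-th eigenvalue of
\[
\sum_{j=1}^Nt^j\La_j(L)
\]
by $\Odr(t^{N+1}|L|^{N+1})$. If $q=2$, then $\La_1=L\La^{(0)}+\La^{(1)}$. If $q\geqslant4$, then
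\[
\La_1=\ldots=\La_{q-1}=0,\qquad\La_q=-I_q\La^{(0)},\qquad I_q:=\int_\RR\big(\sqrt{1+\xi^{2k}}-|\xi|^k\big)\,d\xi.
\]
\end{theorem}

\begin{remark}
In the arXiv version of \cite{BF} the matrix $\La^{(0)}$ is displayed with the weight $1/a_2$. The weight $1/(2a_2)$ obtained here is the one that appears in the solvability condition derived in the last section of that paper, and it agrees with the case of the ellipse.
\end{remark}

The expansion of the total spectral projector is given in Theorem~\ref{thproj}. The next two results concern the individual eigenvalues.

\begin{theorem}\label{thind}
There are unique germs $\mu_i^{(j)}$, meromorphic at zero, such that for every $N$ and some $N_1=N_1(N)$
\begin{equation}\label{indiv}
\la_i(\e)=\la+\sum_{j=1}^Nt^jL^j\mu_i^{(j)}\Big(\frac1L\Big)+\Odr(t^{N+1}|L|^{N_1}).
\end{equation}
If $m=1$, then $\mu_1^{(j)}$ is a polynomial of degree at most $j$. If $q=2$ and the eigenvalues of $\La^{(0)}$ are simple, then all the $\mu_i^{(j)}$ are holomorphic at zero, that is, \eqref{conj} holds.
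\end{theorem}

\begin{theorem}\label{thcounter}
There are strictly convex surfaces $\hs_1\subset\RR^3$, arbitrarily $C^\infty$-close to the unit sphere and equal to it near the equator, for which \eqref{conj} fails. Namely, let $j_{1,1}$ be the first positive zero of the Bessel function $J_1$. For at least one of the three eigenvalues converging to $j_{1,1}^2$, the function $\mu_i^{(3)}$ has a pole at zero.
\end{theorem}

The idea behind Theorem~\ref{thmain} is most visible for $q=2$. Near the edge we use the coordinate $y=\pm1/|\nabla h|$ and put $\alpha,\beta=\sqrt{y^2+\e^2}\pm y$, so that $\alpha\beta=\e^2$. The eigenvalue equation becomes a system $(\alpha\p_\alpha-\beta\p_\beta)Y=\mathcal{A}Y$, where $\mathcal{A}$ differentiates only along the edge and has coefficients that are smooth in $(\alpha,\beta)$ and vanish at the origin. As in the Poincar\'e--Dulac theory of a resonant saddle, logarithms are produced only by the monomials $(\alpha\beta)^j$. This accounts both for the absence of odd powers of $\e$ and for the bound on the degrees.

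As an illustration, take the spheroid with semi-axes $1,1,\e$, and let $\la$ be the first Dirichlet eigenvalue of the unit disk. We show in Section~\ref{leading} that
\begin{equation}\label{spheroid}
\la_1(\e)=\la+\la\e^2\ln\e+\La^{(1)}\e^2+\frac\la2\,\e^4\ln^2\e+\Odr(\e^4|\ln\e|).
\end{equation}
Hence the remainder $\Odr(\e^4\ln^2\e)$, which Theorem~\ref{thmain} gives in \eqref{old}, cannot be improved.

\section{Preliminaries}\label{prelim}

We regard $\hs_\e$ as the fixed smooth manifold $\hs:=\hs_1$ with the metric $|dx'|^2+\e^2dh^2$. Its closed upper and lower sheets are $\hs_\pm$, and $\Gamma$ is identified with $\p\om$. Functions in $C^\infty(\overline\om)$ are smooth on $\hs_\pm$, but the converse is false. The symbol $\nabla$ denotes the Euclidean gradient in $x'$, or the gradient on $\p\om$ for functions defined there.

\subsection{Coordinates near the edge}

The volume element of $\hs_\e$ is $J\,dx'$, where $J:=(1+\e^2|\nabla h|^2)^{1/2}$. Let $\be:=\nabla h/|\nabla h|$; where $\nabla h=0$, any unit vector may be taken.

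\begin{lemma}\label{lmy}
There is $y\in C^\infty(\hs)$, with $\pm y>0$ on $\hs_\pm\setminus\Gamma$, such that $(y,s)$ are coordinates in a collar $U=\{|y|<y_0\}$ of $\Gamma$, and $|\nabla h|=|y|^{-k}$ in $U$. The function $\tau/y^q$ is smooth and positive in $U$ and equals $c/q$ on $\Gamma$. The angle between the lines spanned by $\be$ and $\nu$ is $\Odr(|y|^k)$.
\end{lemma}

\begin{proof}
Near $\p\om$ the Euclidean metric is $d\tau^2+\gamma_\tau$, where $\gamma_\tau$ is a smooth family of metrics on $\p\om$. From $h=h_0+\zeta$ and $\tau=a(\zeta,s)$ we get
\[
dh=a_\zeta^{-1}(d\tau+\varpi),\qquad\varpi:=a_\zeta\,d_sh_0-d_sa=\Odr(|\zeta|^k).
\]
Thus $|\nabla h|^{-2}=\zeta^{2k}f$, where $f$ is smooth and positive and $f|_\Gamma=(qa_q)^2$. Put $y:=\zeta f^{1/(2k)}$ near $\Gamma$, and extend $y$ to $\hs$ with the required signs. Since $\zeta=cy+\Odr(y^2)$, all the assertions follow.
\end{proof}

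On $\hs$ we define
\[
w:=(y^{2k}+\e^2)^{1/2},\qquad\rho:=(y^2+\eta^2)^{1/2},\qquad\theta:=\arsinh(y/\eta).
\]
Note that $w\asymp\rho^k$, and that $w=\rho$ if $q=2$. In $U$ we have
\begin{equation}\label{vol}
J=w|y|^{-k},\qquad dx'=|y|^kb_1\,dy\,ds,\qquad J\,dx'=wb_1\,dy\,ds,
\end{equation}
with $b_1$ smooth and positive. Completing the square, we write the metric in $U$ as $g\,dy^2+A(d s+B\,dy,\,d s+B\,dy)$, where
\[
A=\gamma_\tau+d_s\tau\otimes d_s\tau+\e^2d_sh\otimes d_sh,\qquad
B=A^{-1}(\tau_y\,d_s\tau+\e^2h_y\,d_sh).
\]
From now on $d_s$ is taken at fixed $y$. The metric $A$ on $\p\om$ is smooth in $(y,s,\e^2)$, and
\begin{equation}\label{B}
B=y^{2q-1}B'+\e^2B''
\end{equation}
with vector fields $B'$, $B''$ smooth in the same variables. In particular, $B$ and $\Div_sB$ are $\Odr(w\rho)$. Comparing volume elements gives $g=w^2b_1b_2$, where $b_2:=b_1\det\gamma_0/\det A$. With $Z:=\p_y-B\cdot d_s$, the energy density in $U$ is therefore
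\begin{equation}\label{energy}
\Big(\frac{|Zu|^2}{wb_2}+wb_1A^{-1}(d_su,d_s\overline u)\Big)\,dy\,ds.
\end{equation}
Since $w$ does not depend on $s$, it follows that
\begin{equation}\label{lap}
b_1\Delta_\e u=\frac1wZ'\Big(\frac{Zu}{wb_2}\Big)+Ku,
\end{equation}
where $Z'p:=\p_yp-\Div_s(pB)$ and $Ku:=\Div_s(b_1A^{-1}d_su)$. At $y=\e=0$ we have $b_1=b_2=c$ and $K=K_0:=\Div_s(c\nabla\,\cdot\,)$.

After shrinking $U$, we extend $b_1,b_2$ to positive functions and $Z,Z'$ to first-order operators on $\hs$, smoothly in $\e^2\in[0,1]$. We then define $K$ outside $U$ by \eqref{lap}. Nothing degenerates there, so the coefficients of $K$ are smooth in $(x,\e^2)\in\hs\times[0,1]$, and \eqref{lap} holds on all of $\hs$.

For pairs $Y=(u,p)$ of functions on $\hs$ put
\[
\cL Y:=\rho\,\big(Zu-wb_2p,\ Z'p+w(K+\la b_1)u\big),\qquad\cN u:=(0,\rho wb_1u).
\]
By \eqref{lap}, if $\mu$ is a constant and $\cL Y+\mu\cN u=(f_1,f_2)$, then
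\begin{equation}\label{back}
b_1(\Delta_\e+\la+\mu)u=\frac1{\rho w}\Big(f_2+\rho Z'\frac{f_1}{\rho wb_2}\Big).
\end{equation}
Let $\cL_\pm$ be the operator $\cL$ on $\hs_\pm$ at $\e=0$. For $v\in C^\infty(\overline\om)$ define $Y_\pm[v]:=(v,\,Zv/(wb_2))|_{\e=0}$ on $\hs_\pm$. By Lemma~\ref{lmy} and \eqref{B} this pair is smooth on $\hs_\pm$, and
\begin{equation}\label{lift}
Y_\pm[v]\big|_\Gamma=(v,\pm\p_\tau v),\qquad\cL_\pm Y_\pm[v]=\big(0,\,y^qb_1(\Delta+\la)v\big).
\end{equation}

\subsection{The resolved space}

We complete $\hs\times\{0<\e\leqslant1\}$ to a compact manifold with corners $X$. By its \emph{faces} and \emph{corners} we mean those lying in $\{t=0\}$.

If $q=2$, we use $\rho$ as a coordinate in place of $\e$:
\[
X:=\{(x,\rho)\in\hs\times\RR:\ |y|\leqslant\rho\leqslant(y^2+1)^{1/2}\},\qquad t=\rho^2-y^2.
\]
There are two faces $X_\pm=\{\rho=\pm y\}\cong\hs_\pm$. They meet at the corner $\{\rho=0\}\cong\Gamma$, which we denote by both $\Gamma_+$ and $\Gamma_-$.

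If $q\geqslant4$, we obtain $X$ from $\hs\times[0,1]_\eta$ by introducing the polar coordinates $y=\rho\sin\phi$, $\eta=\rho\cos\phi$, $|\phi|\leqslant\pi/2$, near $\Gamma\times\{0\}$. There are three faces: $X_\pm\cong\hs_\pm$, on which $\phi=\pm\pi/2$, and $X_0=\{\rho=0\}$. The corners are $\Gamma_\pm=X_0\cap X_\pm$.

In both cases $t$, $\rho$, $w$ and all smooth functions of $(x,\e^2)$ are smooth on $X$. Near interior points of $X_\pm$ we have the coordinates $(x,t)$, and near interior points of $X_0$ the coordinates $(\theta,s,t)$. Near $\Gamma_\pm$ we have the coordinates $(\alpha,\beta,s)$, where
\[
\alpha:=\rho\pm y=\eta e^{\pm\theta},\qquad\beta:=t/\alpha.
\]
The face $X_\pm$ is $\{\beta=0\}$, and the other adjacent face is $\{\alpha=0\}$. The pairs $(L,\theta)$, $(L,\ln\alpha)$ and $(L,\ln\beta)$ are related by invertible linear substitutions. The derivative $V:=\rho\p_y$, taken at fixed $s$ and $\e$, satisfies
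\begin{equation}\label{V}
V\theta=1,\qquad V=\pm(\alpha\p_\alpha-\beta\p_\beta)\quad\text{near }\Gamma_\pm.
\end{equation}
Over $U$ we have $\cL=V+\rho\,\mathcal{C}$, where $\mathcal{C}$ is a matrix of differential operators in $s$ whose coefficients are smooth on $X$.

Let $\cP_j$ be the space of real functions on $\{t>0\}$ that can be written as polynomials in $(L,\theta)$ of total degree at most $j$ with coefficients in $C^\infty(X)$. We use the same symbol for pairs and rows of such functions. Elements of $\cP_j$ are $\Odr(|L|^j)$ uniformly on $\hs$ as $\e\to0$. By \eqref{V}, the operators $\rho Z$, $\rho Z'$, $K$, $\cL$ and $\cN$ preserve $\cP_j$.

The \emph{trace} of $F\in\cP_j$ on a face is obtained by restricting the coefficients to that face and substituting
\begin{equation}\label{subst}
\theta=\pm(\ln2|y|-L)\quad\text{on }X_\pm,\qquad\theta=\arsinh(\tan\phi)\quad\text{on }X_0.
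\end{equation}
It is a polynomial in the indeterminate $L$, and its coefficients are functions in the interior of the face. It depends only on $F$, because near interior points of the face it is the only such polynomial differing from $F$ by $\Odr(t|L|^j)$. On traces, $\cL$ acts as $\cL_\pm$ on $X_\pm$, and as $d/d\theta$ on $X_0$.

By a \emph{$j$-trace} on a face we mean any polynomial in $(L,\theta)$ of degree at most $j$, with coefficients smooth on the closed face, after the substitution \eqref{subst}. Restricting the coefficients to a corner gives its \emph{corner value}, a polynomial in two indeterminates $L,\theta$ with coefficients in $C^\infty(\Gamma)$. This is well defined, since an identity $\sum_lf_l(\alpha)\ln^l\alpha\equiv0$ with smooth $f_l$ forces all $f_l(0)$ to vanish. The two traces of $F\in\cP_j$ adjacent to a corner have the same corner value, which we call the corner value of $F$.

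\subsection{Auxiliary lemmas}

\begin{lemma}\label{lmglue}
{\rm(i)} If $j$-traces are given on all faces and their corner values agree, then they are the traces of some $F\in\cP_j$.

{\rm(ii)} If all traces of $F\in\cP_j$ vanish, then $F\in t\cP_j$.
\end{lemma}

\begin{proof}
By a partition of unity on $X$ both statements are local, and they are clear away from the corners. Near a corner, write the given traces as
\[
T_1=\sum f_{il}(\alpha,s)L^i\ln^l\alpha,\qquad T_2=\sum g_{il}(\beta,s)L^i\ln^l\beta,
\]
and let $Q$ be their common corner value. Regard $T_1$, $T_2$ and $Q$ as functions on $\{t>0\}$. Then $F=T_1+T_2-Q$ has the required traces, which proves (i).

For (ii), write $F=\sum f_{il}(\alpha,\beta,s)L^i\ln^l\alpha$. By hypothesis $\sum_lf_{il}(\alpha,0,s)\ln^l\alpha=0$ for every $i$. We may therefore replace $f_{il}$ by $f_{il}-f_{il}|_{\beta=0}$, which shows that $F=\beta G$ with $G\in\cP_j$. The trace of $G$ on $\{\alpha=0\}$ vanishes. The same argument with $\alpha$ and $\beta$ interchanged gives $G\in\alpha\cP_j$.
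\end{proof}

\begin{lemma}\label{lmint}
If $F\in\cP_j$, then the integral of $F$ over $\hs_\e$ has a complete asymptotic expansion $\sum_{i\geqslant0}t^ig_i(L)$, where $g_i$ is a polynomial of degree at most $j+\min(i,1)$.
\end{lemma}

\begin{proof}
We use a partition of unity on $X$. Pieces supported away from the corners contribute polynomials in $L$ of degree at most $j$ with coefficients smooth in $t$. Near a corner the volume element is $\rho wb_1\,\alpha^{-1}d\alpha\,ds$, and $\rho$ vanishes at the corner. After integration in $s$ we are left with terms
\[
L^{l'}\int_t^1f\Big(\alpha,\frac t\alpha\Big)\ln^l\alpha\,\frac{d\alpha}\alpha,\qquad l+l'\leqslant j,
\]
where $f$ is smooth on $[0,1]^2$ and $f(0,0)=0$. By Taylor's formula,
\[
f=\sum_{i,i'<N}c_{ii'}\alpha^i\beta^{i'}+\sum_{i<N}\big(\alpha^N\beta^if_i(\alpha)+\alpha^i\beta^N\widetilde f_i(\beta)\big)+\Odr(t^N).
\]
A monomial with $i\ne i'$ contributes to the integral the powers $t^i$ and $t^{i'}$ multiplied by polynomials in $L$ of degree at most $l$. A monomial with $i=i'$ contributes a multiple of $t^iL^{l+1}$, and here $i\geqslant1$. The term $\alpha^N\beta^if_i$ contributes $\mathrm{const}\cdot t^i+\Odr(t^N|L|^l)$. Taking $\beta$ as the variable of integration, we see that $\alpha^i\beta^N\widetilde f_i$ contributes $t^i$ times a polynomial of degree at most $l$, with the same error. The remainder contributes $\Odr(t^N|L|^{l+1})$, and $N$ is arbitrary.
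\end{proof}

To compare $\he$ with the limiting form, put
\[
D_\e u:=\nabla u-(1-J^{-1})(\be\cdot\nabla u)\be,\qquad R:=I-2\,\be\otimes\be.
\]
Then $\he[v,u]=\int_{\bom}D_\e v\cdot D_\e\overline u\,J\,dx'$.

\begin{lemma}\label{lmgreen}
If $v_\pm\in C^\infty(\overline\om)$ satisfy \eqref{trans} and $u\in C^\infty(\hs)$, then
\[
\he[v,u]-(\Ho v,u)_{L_2(\bom)}=\int_{\bom}(J-1)\,R\nabla v\cdot D_\e\overline u\,dx'.
\]
\end{lemma}

\begin{proof}
The function $v$ is Lipschitz on $\hs$, so it belongs to $W_2^1(\hs_\e)$. Since $\nabla u=\Odr(|y|^{-k})$ is integrable by \eqref{vol}, Green's formula and \eqref{trans} give $(\Ho v,u)_{L_2(\bom)}=\int_{\bom}\nabla v\cdot\nabla\overline u\,dx'$. It remains to use the identity
\[
JD_\e v\cdot D_\e\overline u-\nabla v\cdot\nabla\overline u=(J-1)R\nabla v\cdot D_\e\overline u,
\]
which is checked separately for the components parallel and orthogonal to $\be$.
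\end{proof}

\section{Uniform resolvent convergence}\label{resolvent}

As in \cite{BF}, we compare the two quadratic forms. The exact rate comes from the following estimate for the weight $W:=(J-1)J^{-1/2}$.

\begin{lemma}\label{lmW}
There is $C$, independent of $\e$, such that
\[
\|W\vp\|_{L_2(\bom)}\leqslant C\eta^{q/2}\|\vp\|_{W_2^1(\hs_\e)},\qquad
\|Wv\|_{L_2(\bom)}\leqslant C\eta^{q/2}\sum_\pm\|v_\pm\|_{W_2^1(\om)}.
\]
\end{lemma}

\begin{proof}
It suffices to consider smooth functions on one sheet. Let $P(y):=\int_{\p\om}|\vp(y,s)|^2ds$. By \eqref{B} and \eqref{energy},
\[
|P'(y)|=\Big|\int_{\p\om}\big(Z|\vp|^2-|\vp|^2\Div_sB\big)ds\Big|\leqslant C\int_{\p\om}\big(|\vp|^2+|D_\e\vp|^2\big)w\,ds.
\]
The mean of $P$ over $y_0/2<|y|<y_0$ is at most $C\|\vp\|^2_{L_2(\hs_\e)}$. Hence $\sup P\leqslant C\|\vp\|^2_{W_2^1(\hs_\e)}$. The same argument at $\e=0$ gives the corresponding bound for $v_\pm$. In $U$ we have $W^2dx'=(w-|y|^k)^2w^{-1}b_1\,dy\,ds$, and the substitution $y=\eta\xi$ gives
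\[
\int_\RR(w-|y|^k)^2w^{-1}dy=C\eta^q,\qquad C<\infty.
\]
Outside $U$ we have $W\leqslant C\e^2\leqslant C\eta^{q/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thres}]
Let $f_\pm\in C^\infty(\overline\om)$; such $f$ are dense in $L_2(\hs_\e)$. Put $u:=(\He-z)^{-1}f$ and $v:=(\Ho-z)^{-1}f$. By elliptic regularity $v_\pm\in C^\infty(\overline\om)$ and $\|v_\pm\|_{W_2^2(\om)}\leqslant C\|f\|_{L_2(\hs_\e)}$. For $\vp\in C^\infty(\hs)$, Lemma~\ref{lmgreen} gives
\begin{equation}\label{diff}
\begin{aligned}
\he[u-v,\vp]-z(u-v,\vp)_{L_2(\hs_\e)}&=(f+zv,\vp)_{L_2(\hs_\e)}-\he[v,\vp]\\
&=\int_{\bom}(J-1)\big((f+zv)\overline\vp-R\nabla v\cdot D_\e\overline\vp\big)dx'.
\end{aligned}
\end{equation}
We write $J-1=WJ^{1/2}$ and apply Lemma~\ref{lmW} to $\vp$, $v$ and $\nabla v$ in the three terms, respectively. This bounds \eqref{diff} by $C\eta^{q/2}\|f\|_{L_2(\hs_\e)}\|\vp\|_{W_2^1(\hs_\e)}$. By density the bound for the left-hand side extends to $\vp=u-v$. Since $z\notin[0,\infty)$, the modulus of that side is then at least $C^{-1}\|u-v\|^2_{W_2^1(\hs_\e)}$. This proves the upper bound.

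For the lower bound take $f=(\psi,-\psi)$, where $\psi$ is the first Dirichlet eigenfunction of $\om$, with eigenvalue $\la_D$. Then $v=f/(\la_D-z)$, and $\Psi:=\p_\tau\psi|_{\p\om}\not\equiv0$. Let $\vp:=\eta^q\chi(y/\eta)\Psi(s)$, where $0\leqslant\chi\in C_0^\infty(1,2)$ and $\chi\not\equiv0$. On the support of $\vp$, whose volume is $\Odr(\eta^q)$, we have
\[
Z\vp=\eta^k\chi'(y/\eta)\Psi+\Odr(\eta^q),\qquad Z\psi=cy^k\Psi+\Odr(\eta^q).
\]
By \eqref{energy}, $\|\vp\|_{W_2^1(\hs_\e)}=\Odr(\eta^{q/2})$, and the middle expression in \eqref{diff} equals
\[
-\frac{\eta^q\|\Psi\|^2_{L_2(\p\om)}}{\la_D-z}\int_1^2\frac{\xi^k\chi'(\xi)}{\sqrt{1+\xi^{2k}}}\,d\xi+\Odr(\eta^{q+1}).
\]
Integration by parts shows that the integral is negative. Hence $\|u-v\|_{W_2^1(\hs_\e)}\geqslant C^{-1}\eta^{q/2}$, while $\|f\|_{L_2(\hs_\e)}$ stays bounded.

Finally, let $\mathcal{R}_\e:=(\He+1)^{-1}$ and $\mathcal{R}_0:=(\Ho+1)^{-1}$. The compact self-adjoint operator $J^{1/2}\mathcal{R}_\e J^{-1/2}$ in $L_2(\bom)$ is unitarily equivalent to $\mathcal{R}_\e$. Since $|J^{\pm1/2}-1|\leqslant W$, the upper bound and Lemma~\ref{lmW} give
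\[
\|J^{1/2}\mathcal{R}_\e J^{-1/2}-\mathcal{R}_0\|\leqslant C\eta^{q/2}+2\|W\mathcal{R}_0\|\leqslant C\eta^{q/2}.
\]
The eigenvalues therefore converge by the min-max principle.
\end{proof}

\section{Asymptotic expansions}\label{expansions}

We first construct formal solutions to all orders and justify them. We then compute the first coefficients, pass to individual eigenvalues, and finish with the counterexample.

\subsection{Formal construction}

By \eqref{trans}, \eqref{lift} and Lemma~\ref{lmglue}(i), there are pairs $Y_0^{(i)}=(u_0^{(i)},p_0^{(i)})\in\cP_0$ with traces $Y_\pm[\psi_{i,\pm}]$ on $X_\pm$ and, if $q\geqslant4$, trace $(\Psi_i^{(0)},\Psi_i^{(1)})$ on $X_0$. All traces of $\cL Y_0^{(i)}$ vanish, so $\cL Y_0^{(i)}\in t\cP_0$. The next lemma is the inductive step.

\begin{lemma}\label{lmstep}
Let $j\geqslant1$, and let $F\in\cP_j$ be a pair whose corner values have degree at most $j-1$. Then there are a pair $Y\in\cP_j$ and polynomials $\mu_1(L),\ldots,\mu_m(L)$ of degree at most $j$ such that
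\begin{equation}\label{step}
\cL Y+\sum_{i=1}^m\mu_i(L)\,\cN u_0^{(i)}+F\in t\cP_j.
\end{equation}
\end{lemma}

\begin{proof}
We construct the traces of $Y$, starting at $\{\rho=0\}$. Let $F^\pm_0$ be the corner value of $F$ at $\Gamma_\pm$.

\emph{Step 1.} We find polynomials $Q_0^\pm$ of degree at most $j$ with
\begin{equation}\label{Q0}
\p_\theta Q_0^\pm=-F_0^\pm.
\end{equation}
If $q=2$, we take $Q_0^+=Q_0^-:=-\int_0^\theta F_0^+d\theta$.

If $q\geqslant4$, let $T_0:=-\int_0^\theta F|_{X_0}\,d\theta$. We claim that this is a $j$-trace. Near $\Gamma_\pm$ we have $d\theta=\mp d\beta/\beta$ and
\[
F|_{X_0}=F_0^\pm+\beta\sum_{i+l\leqslant j}g_{il}(\beta,s)L^i\ln^l\beta
\]
with smooth $g_{il}$. The primitive of $F_0^\pm$ has degree at most $j$, and so does the constant of integration. Moreover,
\[
\int_0^\beta g(\xi)\ln^l\xi\,d\xi=\beta\int_0^1g(\beta\xi)(\ln\beta+\ln\xi)^l\,d\xi
\]
is a polynomial in $\ln\beta$ of degree at most $l$ with smooth coefficients. This proves the claim. The corner values $Q_0^\pm$ of $T_0$ satisfy \eqref{Q0}.

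\emph{Step 2.} On $X_\pm$ we expand the coefficients in Taylor series at $\Gamma$:
\[
F|_{X_\pm}\sim\sum_{l\geqslant0}|y|^lF_l^\pm(s;L,\theta),\qquad\cL_\pm\sim|y|\p_y+\sum_{l\geqslant1}|y|^l\mathcal{C}^\pm_l.
\]
Here the $\mathcal{C}_l^\pm$ are matrices of differential operators in $s$. The series $\sum_l|y|^lQ_l^\pm(s;L,\theta)$ formally solves $\cL_\pm T=-F|_{X_\pm}$ provided that \eqref{Q0} holds and
\[
(\pm l+\p_\theta)Q_l^\pm=-F_l^\pm-\sum_{i=1}^l\mathcal{C}_i^\pm Q_{l-i}^\pm,\qquad l\geqslant1.
\]
For $l\geqslant1$ the operator $\pm l+\p_\theta$ is invertible on polynomials of degree at most $j$, so these equations determine the $Q_l^\pm$. By Borel's lemma there is a $j$-trace $T_\pm$ with this Taylor series.

The error $\cL_\pm T_\pm+F|_{X_\pm}$ is a polynomial in $L$ of degree at most $j$. Its coefficients are smooth on $\hs_\pm$ and flat, that is, they vanish to infinite order at $\Gamma$. We divide the first component of the error by $y^qb_2$ and add the result to the second component of $T_\pm$. This does not change the corner value, and now
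\[
\cL_\pm T_\pm+F|_{X_\pm}=(0,-y^qb_1f_\pm),
\]
where $f_\pm$ is again a polynomial in $L$ of degree at most $j$ with flat coefficients. Flat functions on $\hs_\pm$ belong to $C^\infty(\overline\om)$, since each Cartesian derivative is $y^{-k}$ times a smooth vector field on $\hs_\pm$.

\emph{Step 3.} Put $\mu_i:=(f,\psi_i)_{L_2(\bom)}$. We apply the Fredholm alternative and elliptic regularity to each power of $L$. This gives a polynomial $v$ in $L$ of degree at most $j$, whose coefficients are smooth on $\overline\om$ on both sides and satisfy \eqref{trans}, such that $(\Delta+\la)v+\sum_i\mu_i\psi_i=f$.

We add $Y_\pm[v_\pm]$ to $T_\pm$ and, if $q\geqslant4$, we add $(v_+,\p_\tau v_+)|_{\p\om}$ to $T_0$. By \eqref{trans} and \eqref{lift} the corner values still agree, so the resulting $j$-traces come from some $Y\in\cP_j$. By \eqref{lift}, and because $\cN u_0^{(i)}$ vanishes on $\{\rho=0\}$, all traces of the left-hand side of \eqref{step} are zero. Lemma~\ref{lmglue}(ii) completes the proof.
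\end{proof}

We arrange the $Y_0^{(i)}$ in a row $Y_0=(u_0,p_0)$ of length $m$. We claim that there are rows $Y_j=(u_j,p_j)\in\cP_j$ and $F_{j+1}\in\cP_j$, and $m\times m$ matrices $M_j(L)$ of degree at most $j$, such that $F_0=0$ and
\begin{equation}\label{rec}
\cL Y_j+\sum_{i=1}^j\cN u_{j-i}M_i+F_j=tF_{j+1},\qquad j\geqslant0.
\end{equation}
The case $j=0$ was done above. For $j\geqslant1$ we apply Lemma~\ref{lmstep} to each entry of $F_j+\sum_{i=1}^{j-1}\cN u_{j-i}M_i$. This row lies in $\cP_j$. Since $\cN$ contains the factor $\rho$, its corner values are those of $F_j\in\cP_{j-1}$, so the lemma applies and the claim follows.

Let $Y^{[N]}=(u^{[N]},p^{[N]}):=\sum_{j=0}^Nt^jY_j$ and $M^{[N]}:=\sum_{j=1}^Nt^jM_j$. Summing \eqref{rec} with the weights $t^j$ gives
\begin{equation}\label{sum}
\cL Y^{[N]}+\cN u^{[N]}M^{[N]}\in t^{N+1}\cP_{2N}.
\end{equation}
We have $\rho w\geqslant\e^2$ and $|V(\rho w)|\leqslant C\rho w$. Hence \eqref{back} yields, uniformly on $\hs$,
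\begin{equation}\label{quasi}
(\He-\la)u^{[N]}=u^{[N]}M^{[N]}+\Odr(\e^{-4}t^{N+1}|L|^{2N}).
\end{equation}

\subsection{Justification of the asymptotics}

The formal series $\sum_{j\geqslant0}t^jP_j(L)$, where $P_j$ is a matrix polynomial of degree at most $j$, form an algebra $\mathfrak{A}$. It contains $\mathbf{M}:=\sum_jt^jM_j$. Let $\mathbf{G}$ be the Gram matrix in $L_2(\hs_\e)$ of the formal row $\sum_jt^ju_j$, with each integral expanded by Lemma~\ref{lmint}. That lemma shows that $\mathbf{G}\in\mathfrak{A}$. The constant term of $\mathbf{G}$ is $I$, by dominated convergence. Thus $\mathbf{G}^{\pm1/2}\in\mathfrak{A}$ are defined by the binomial series, and we put
\begin{equation}\label{Lambda}
\boldsymbol{\La}=\sum_{j\geqslant1}t^j\La_j(L):=\mathbf{G}^{1/2}\mathbf{M}\mathbf{G}^{-1/2}\in\mathfrak{A}.
\end{equation}
Take the scalar product of \eqref{quasi} with $u^{[N]}$. Since $\He$ is symmetric and $N$ is arbitrary, $\mathbf{G}\mathbf{M}$ is symmetric. So is $\boldsymbol{\La}=\mathbf{G}^{-1/2}(\mathbf{G}\mathbf{M})\mathbf{G}^{-1/2}$.

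Fix $N$, and write $r_N:=(t|L|)^{N+1}$ and $\La^{[N]}:=\sum_{j\leqslant N}t^j\La_j$. Choose $N'\geqslant N$ so large that the error in \eqref{quasi} for $u^{[N']}$ is $\Odr(r_N)$. Let $G$ be the Gram matrix of $u^{[N']}$. The row $\Phi:=u^{[N']}G^{-1/2}$ defines an isometry $\mathbb{C}^m\to L_2(\hs_\e)$, and
\begin{equation}\label{inter}
(\He-\la)\Phi=\Phi\La^{[N]}+\Odr(r_N).
\end{equation}

Let $\Pi_\e$ be the total spectral projector for $\la_1(\e),\ldots,\la_m(\e)$. By Theorem~\ref{thres}, $\He-\la$ has a uniformly bounded inverse on the range of $I-\Pi_\e$. Applying $I-\Pi_\e$ to \eqref{inter} and using $\La^{[N]}\to0$, we get $(I-\Pi_\e)\Phi=\Odr(r_N)$. By the polar decomposition, $\Pi_\e\Phi=\widetilde\Phi+\Odr(r_N)$, where $\widetilde\Phi$ is a unitary map of $\mathbb{C}^m$ onto the range of $\Pi_\e$. On that range $\He$ is uniformly bounded, so applying $\Pi_\e$ to \eqref{inter} gives
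\[
\widetilde\Phi^*(\He-\la)\widetilde\Phi=\La^{[N]}+\Odr(r_N).
\]
The eigenvalues of the left-hand side are $\la_i(\e)-\la$. The first assertion of Theorem~\ref{thmain} now follows from the min-max principle. Since $u^{[N']}-u^{[N]}=\Odr(r_N)$, we have also proved the following.

\begin{theorem}\label{thproj}
For every $N$, the projector $\Pi_\e$ differs from the orthogonal projector onto the span of the entries of $u^{[N]}$ by $\Odr(t^{N+1}|L|^{N+1})$ in the operator norm of $L_2(\hs_\e)$.
\end{theorem}

\subsection{The first coefficients}

Let $u^{(1)},\ldots,u^{(m)}$ be the entries of $u^{[N]}$ for a large $N$, and put $\Xi_{ij}:=(\psi_i,u^{(j)})_{L_2(\hs_\e)}$. Lemma~\ref{lmgreen} and \eqref{quasi} give
\begin{equation}\label{XM}
(\Xi M^{[N]})_{ij}=\int_{\bom}(J-1)\big(R\nabla\psi_i\cdot D_\e u^{(j)}-\la\psi_iu^{(j)}\big)dx'+o(\eta^q).
\end{equation}
We show that $u^{(j)}$ and $D_\e u^{(j)}$ may be replaced here by $\psi_j$ and $\nabla\psi_j$. We drop the index $j$ and put $\varkappa:=\rho+t|L|$.

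Outside any fixed neighbourhood of $\Gamma$, both $u-\psi$ and $D_\e u-\nabla\psi$ are $\Odr(t|L|)$. In $U$ we use that $Y_0$ is smooth on $X$ and equals $(\Psi^{(0)},\Psi^{(1)})$ on $\{\rho=0\}$. Together with \eqref{B} and the first component of \eqref{sum}, this gives
\[
u=\Psi^{(0)}+\Odr(\varkappa),\quad d_su=d_s\Psi^{(0)}+\Odr(\varkappa),\quad\p_yu=w\big(c\Psi^{(1)}+\Odr(\varkappa)\big).
\]
Since $\tau_y=y^k(c+\Odr(y))$ and $d_s\tau=\Odr(y^q)$, on $\hs_\pm\cap U$ we obtain
\[
\nabla u=\pm\big(\Psi^{(1)}+\Odr(\varkappa)\big)J\nu+\nabla\Psi^{(0)}+\Odr(\varkappa).
\]
The linear map taking $\nabla u$ to $D_\e u$ is a contraction. By the last assertion of Lemma~\ref{lmy}, it sends $J\nu$ to $\nu+\Odr(w)$ and changes $\nabla\Psi^{(0)}$ by $\Odr(|y|^k)$. Hence
\[
|u-\psi|+|D_\e u-\nabla\psi|\leqslant C\varkappa\quad\text{in }U.
\]
We integrate this against
\begin{equation}\label{excess}
(J-1)\,dx'=(w-|y|^k)b_1\,dy\,ds\leqslant C\e^2\rho^{-k}\,dy\,ds.
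\end{equation}
For $q\geqslant4$ the result is $\Odr(\eta^{q+1}|L|)$. For $q=2$ we have $\varkappa\leqslant C\rho$, and the two differences tend to zero pointwise off $\Gamma$, so the result is $o(\e^2)$ by dominated convergence. Thus \eqref{XM} becomes
\begin{equation}\label{first}
\Xi M^{[N]}=\int_{\bom}(J-1)E\,dx'+o(\eta^q),\qquad E_{ij}:=R\nabla\psi_i\cdot\nabla\psi_j-\la\psi_i\psi_j.
\end{equation}
In $U$ we have $b_1E=-c\,\Theta+\Odr(|y|)$.

Let $q\geqslant4$. Then $\Xi\to I$. The complement of $U$ contributes $\Odr(\e^2)=o(\eta^q)$ to \eqref{first}. By \eqref{excess} and the substitution $y=\eta\xi$,
\[
M^{[N]}=-\eta^qI_q\La^{(0)}+o(\eta^q).
\]

Let $q=2$. Then $u_0(x,\rho)-u_0(x,|y|)=\Odr(\e)$, and so $\Xi=I+\Odr(\e)$. Fix a small $\delta>0$. On $\{\tau>\delta\}$ we have $J-1=\frac12\e^2|\nabla h|^2+\Odr_\delta(\e^4)$, and $-\frac12|\nabla h|^2E$ is the integrand in the definition of $\La^{(1)}$. The region $\{\tau<\delta\}$ is bounded on each side by $|y|=2(a_2\delta)^{1/2}(1+\Odr(\delta^{1/2}))$. Since
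\[
\int_0^{y_1}(w-y)\,dy=\frac{\e^2}2\Big(\frac12+\ln\frac{2y_1}\e\Big)+\Odr_{y_1}(\e^4),
\]
this region contributes
\[
\e^2\int_{\p\om}c\,\Theta\Big(\ln\e-\frac{1+4\ln2+\ln a_2+\ln\delta}2\Big)ds+\Odr(\e^2\delta^{1/2})+\Odr_\delta(\e^4).
\]
The limit defining $\La^{(1)}$ exists because $|\nabla h|^2E\,dx'=(-c\,\Theta|y|^{-1}+\Odr(1))\,dy\,ds$ in $U$. Letting first $\e\to0$ and then $\delta\to0$, we find
\[
M^{[N]}=\e^2\big(L\La^{(0)}+\La^{(1)}\big)+o(\e^2).
\]

The conjugation in \eqref{Lambda} does not change the coefficients of $\mathbf{M}$ up to and including the first nonzero one. This completes the proof of Theorem~\ref{thmain}.

\subsection{Individual eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thind}]
Let $\mathbb{K}$ be the field of germs at zero of meromorphic functions of $1/L$ that are real on the real axis. A nonzero element of $\mathbb{K}$ behaves like a nonzero multiple of a power of $L$, which gives the uniqueness in \eqref{indiv}.

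By Rellich's theorem \cite[Ch.~II, \S\S6.1--6.2]{K}, a real symmetric matrix depending analytically on a real parameter has analytic eigenvalues and an analytic orthonormal basis of eigenvectors. Multiplying by a power of $1/L$, we see that every symmetric matrix over $\mathbb{K}$ is orthogonally diagonalizable over $\mathbb{K}$.

We show by induction on the size of the matrix that the same holds over $\mathbb{K}[[t]]$. There is nothing to prove if all coefficients are scalar matrices. Otherwise we subtract the scalar terms preceding the first nonscalar one, divide by a power of $t$ and diagonalize the leading coefficient. This leaves a series $\diag(d_i)+\sum_{j\geqslant1}t^jA_j$ in which the $d_i\in\mathbb{K}$ are not all equal. For $j=1,2,\ldots$ in turn we conjugate by $\exp(t^jS_j)$, where $S_j$ is the antisymmetric matrix
\[
(S_j)_{il}=\frac{(A_j)_{il}}{d_l-d_i}\quad\text{if }d_i\ne d_l,\qquad(S_j)_{il}=0\quad\text{otherwise},
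\]
and $A_j$ is the current coefficient of $t^j$. This removes all entries with $d_i\ne d_l$. The series splits into smaller blocks, and the induction hypothesis applies.

Apply this to $\boldsymbol{\La}$. Modulo $t^{N+1}$ only finitely many conjugations matter, and each is orthogonal for small $\e$. So $\La^{[N]}$ is orthogonally equivalent to the truncated diagonal series, up to an error $\Odr(t^{N+1}|L|^{N_1})$. We order the diagonal entries according to the sign, as $L\to-\infty$, of the first nonzero coefficient of their differences. Their truncations are then ordered for small $\e$, and \eqref{indiv} follows from Theorem~\ref{thmain}.

For $m=1$ no conjugation is needed. If $q=2$, then $\boldsymbol{\La}/(tL)$ is a power series in $tL$ whose coefficients are polynomials in $1/L$, and its leading coefficient is $\La^{(0)}+\La^{(1)}/L$. Run the procedure with $tL$ in place of $t$. If $\La^{(0)}$ has simple spectrum, the denominators $d_l-d_i$, $l\neq i$, do not vanish at $1/L=0$, so all coefficients remain holomorphic.
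\end{proof}

\subsection{Leading logarithms and the counterexample}\label{leading}

From now on $q=2$, $\alpha=\rho+y$ and $\beta=\rho-y$. We first derive equations for the terms of highest logarithmic degree.

Each $F\in\cP_j$ has a Taylor expansion $\sum\alpha^i\beta^lF^{il}(s;L,\theta)$ at the corner, with $\deg F^{il}\leqslant j$. It is unique, as one sees by writing $\alpha^i\beta^l=\e^{i+l}e^{(i-l)\theta}$ and letting $\e\to0$ at fixed $\theta$. The operator $V$ acts on $F^{il}$ as $i-l+\p_\theta$. By \eqref{B}, up to operators whose coefficients vanish to third order at the corner,
\[
\cL Y=VY+\rho^2\big(-cp,\,(K_0+\la c)u\big),\qquad\cN u=\rho^2(0,cu).
\]
The coefficient of $\alpha\beta$ in $\rho^2=(\alpha+\beta)^2/4$ is $1/2$. Taking the constant term of \eqref{rec} at level $j+1$, and the coefficient of $\alpha\beta$ at level $j$, we obtain
\begin{equation}\label{res}
\begin{aligned}
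-\p_\theta Y_{j+1}^{00}=F_{j+1}^{00}={}&\frac12\Big(-cp_j^{00},\ (K_0+\la c)u_j^{00}+c\sum_{i=1}^ju_{j-i}^{00}M_i\Big)\\
&+\p_\theta Y_j^{11}+F_j^{11}.
\end{aligned}
\end{equation}
The last two terms have degree at most $j-1$.

Let $\widehat M_j$, $\widehat Y_j(s,\sigma)$ and $v_{j,\pm}$ be the coefficients of $L^j$ in $M_j$, in $Y_j^{00}(s;L,-\sigma L)$ and in the trace of $u_j$ on $X_\pm$, respectively. With a formal variable $\ell$, which stands for $-tL/2$, put
\[
\widehat M:=\la I+\sum_{j\geqslant1}(-2\ell)^j\widehat M_j,\quad
(\widehat u,\widehat p):=\sum_{j\geqslant0}(-2\ell)^j\widehat Y_j,\quad
v_\pm:=\sum_{j\geqslant0}(-2\ell)^jv_{j,\pm}.
\]
The terms of degree $j$ in \eqref{res} give
\begin{equation}\label{collar}
\p_\sigma\widehat u=\ell c\,\widehat p,\qquad\p_\sigma\widehat p=-\ell\big(K_0\widehat u+c\,\widehat u\widehat M\big).
\end{equation}
The coefficient of $L^j$ in the trace of $Y_j$ on $X_\pm$ is smooth on $\hs_\pm$, and by \eqref{subst} it equals $\widehat Y_j(\cdot,\pm1)$ on $\Gamma$. Take the coefficient of $L^j$ in the trace of \eqref{rec}, to which $F_j$ does not contribute. The first component shows that $v_{j,\pm}\in C^1(\overline\om)$, and the two components together give
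\begin{equation}\label{outer}
-\Delta v_\pm=v_\pm\widehat M\quad\text{in }\om,\qquad(v_\pm,\pm\p_\tau v_\pm)=(\widehat u,\widehat p)|_{\sigma=\pm1}\quad\text{on }\p\om.
\end{equation}
Thus the leading logarithms describe two copies of $\om$ joined by a collar of width $2\ell c(s)$.

\begin{lemma}\label{lmdisk}
Let $\om$ be the unit disk and $a_2\equiv1/2$. Let $\widehat\La_2$ be the coefficient of $L^2$ in $\La_2$, and let $(r,s)$ be polar coordinates.

{\rm(i)} If $\la$ is the first Dirichlet eigenvalue, then $m=1$, $\La^{(0)}=\la$ and $\widehat\La_2=\la/2$.

{\rm(ii)} If $\la=j_{1,1}^2$, then $m=3$. In the orthonormal basis given by the Dirichlet modes $J_1(j_{1,1}r)\cos s$, $J_1(j_{1,1}r)\sin s$ and the Neumann mode $J_0(j_{1,1}r)$,
\[
\La^{(0)}=\la I,\qquad\widehat\La_2=\la\diag\big(\tfrac12,\tfrac12,1\big).
\]
\end{lemma}

\begin{proof}
The positive zeros below $4$ of the functions $J_l$, $l=0,1,\ldots$, are $2.40\ldots$ for $l=0$ and $j_{1,1}=3.83\ldots$ for $l=1$. Those of the $J_l'$ are $1.84\ldots$ for $l=1$, $3.05\ldots$ for $l=2$, and $j_{1,1}$ for $l=0$, since $J_0'=-J_1$. This gives the multiplicities.

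Here $c=1$ and $K_0=\p_s^2$. By \eqref{collar}, the second $\sigma$-derivatives of $\widehat u$ and $\widehat p$ are $\Odr(\ell^2)$. We may therefore integrate \eqref{collar} over $[-1,1]$ by the trapezoidal rule, with an error $\Odr(\ell^3)$. For $v^D:=v_+-v_-$ and $v^N:=v_++v_-$, \eqref{outer} then gives, on $r=1$,
\begin{equation}\label{bc}
v^D=-\ell\,\p_rv^D+\Odr(\ell^3),\qquad\p_rv^N=\ell\big(\p_s^2v^N+v^N\widehat M\big)+\Odr(\ell^3).
\end{equation}

Consider (ii). Functions of $\widehat M$ are defined by their Taylor series at $\la$; let $\kappa:=\widehat M^{1/2}$. The matrices $J_1(\kappa r)\cos s$, $J_1(\kappa r)\sin s$ and $J_0(\kappa r)$ solve $-\Delta\Phi=\widehat M\Phi$. We apply Green's formula to $v^D$ and the first two, and to $v^N$ and the third. Introduce the rows
\[
\mathbf{d}_1:=\int_{\p\om}\p_rv^D\cos s\,ds,\quad\mathbf{d}_2:=\int_{\p\om}\p_rv^D\sin s\,ds,\quad\mathbf{d}_3:=\int_{\p\om}v^Nds.
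\]
Using \eqref{bc}, we obtain
\[
\mathbf{d}_{1,2}\big(J_1(\kappa)+\ell\kappa J_1'(\kappa)\big)=\Odr(\ell^3),\qquad
\mathbf{d}_3\big(J_1(\kappa)+\ell\kappa J_0(\kappa)\big)=\Odr(\ell^3).
\]

As a function of a scalar $\kappa^2$ near $\la$ and of small $\ell$, each bracket is a nonvanishing analytic function times $\kappa^2-z_D(\ell)$ or $\kappa^2-z_N(\ell)$, respectively. To find these roots, put $f:=J_1/(\kappa J_1')$. Bessel's equation gives $\kappa f'=1+(\kappa^2-1)f^2$, and so $\kappa^2=\la e^{2f}+\Odr(f^3)$. The first bracket vanishes when $f=-\ell$. Since $\kappa J_0=\kappa J_1'+J_1$, the second vanishes when $f=-\ell/(1+\ell)$. Hence
\[
z_D=\la(1-2\ell+2\ell^2)+\Odr(\ell^3),\qquad z_N=\la(1-2\ell+4\ell^2)+\Odr(\ell^3).
\]

The matrix $D$ with rows $\mathbf{d}_i$ is diagonal and invertible at $\ell=0$, and we have shown that $D\widehat MD^{-1}=\diag(z_D,z_D,z_N)+\Odr(\ell^3)$. The right-hand side is scalar modulo $\ell^2$. It follows that $\widehat M_1=\la I$ and $\widehat M_2=\la\diag(\frac12,\frac12,1)$.

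By \eqref{Lambda}, $\La_1=M_1$ and $\La_2=M_2+\frac12[G_1,M_1]$, where $G_1$ is the coefficient of $t$ in $\mathbf{G}$. The commutator has degree at most one in $L$ because $\widehat M_1$ is scalar. This proves (ii).

For (i) we pair $v^D$ with $J_0(\kappa r)$ and use $f=J_0/(\kappa J_0')$, for which $\kappa f'=1+\kappa^2f^2$. The same argument gives $\widehat M=\la(1-2\ell+2\ell^2)+\Odr(\ell^3)$.
\end{proof}

For the unit sphere $a=1-\sqrt{1-\zeta^2}$ and $a_2=1/2$. Part (i) and Theorem~\ref{thmain} therefore prove \eqref{spheroid}.

\begin{proof}[Proof of Theorem~\ref{thcounter}]
Let $\om$ be the unit disk, $h_-=\sqrt{1-r^2}$ and $h_+=h_-+\varsigma\chi$, where $\chi\in C_0^\infty(\om)$. For small $\varsigma$ the surface $\hs_1$ is strictly convex, and Lemma~\ref{lmdisk}(ii) applies.

The entry $\La^{(1)}_{13}$ is a polynomial in $\varsigma$ of degree at most two. Writing $\psi_i$ for $\psi_{i,+}$, its coefficient of $\varsigma^2$ is
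\[
-\int_\om\Big((\nabla\chi\cdot\nabla\psi_1)(\nabla\chi\cdot\nabla\psi_3)+\frac{|\nabla\chi|^2}2(\la\psi_1\psi_3-\nabla\psi_1\cdot\nabla\psi_3)\Big)dx'.
\]
Choose $x_0\in\om$ with $\psi_1(x_0)\psi_3(x_0)\ne0$, and let $\chi(x')=\chi_0((x'-x_0)/\delta)$, where $\chi_0\not\equiv0$ is a radial test function. As $\delta\to0$ the coefficient tends to $-\frac\la2\psi_1(x_0)\psi_3(x_0)\|\nabla\chi_0\|^2_{L_2}\ne0$. We fix a small $\delta$. Then $\La_{13}^{(1)}\ne0$ for all sufficiently small $\varsigma\ne0$, and so $\La^{(1)}$ does not commute with $\widehat\La_2$.

Let $P_\mu$ be the spectral projectors of $\La^{(1)}$, and let $\mu$ be the largest eigenvalue whose projector does not commute with $\widehat\La_2$. Then $P_\mu\widehat\La_2P_{\mu'}=0$ for all $\mu'>\mu$, while $P_\mu\widehat\La_2P_{\mu'}\ne0$ for some $\mu'<\mu$.

Since $\La^{(0)}=\la I$, Theorem~\ref{thmain} shows that the numbers $(\la_i(\e)-\la-\la tL)/t$ agree, up to $\Odr(t^3L^4)$, with the eigenvalues of $\La^{(1)}+T$, where $T:=t\La_2+t^2\La_3$. By second-order perturbation theory \cite[Ch.~II, \S2.2]{K}, the sum of the eigenvalues of $\La^{(1)}+T$ near $\mu$ is
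\[
\mu\Tr P_\mu+\Tr(P_\mu T)+\sum_{\mu'\ne\mu}\frac{\|P_\mu TP_{\mu'}\|_{\mathrm{HS}}^2}{\mu-\mu'}+\Odr(\|T\|^3),
\]
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. We compare this with \eqref{indiv}, summed over the corresponding indices $i$, and obtain
\[
L^3\sum_i\mu_i^{(3)}\Big(\frac1L\Big)=\Tr\big(P_\mu\La_3(L)\big)+\sum_{\mu'\ne\mu}\frac{\|P_\mu\La_2(L)P_{\mu'}\|_{\mathrm{HS}}^2}{\mu-\mu'}.
\]
Since $\deg\La_3\leqslant3$, the coefficient of $L^4$ on the right-hand side is
\[
\sum_{\mu'<\mu}\frac{\|P_\mu\widehat\La_2P_{\mu'}\|_{\mathrm{HS}}^2}{\mu-\mu'}>0.
\]
The sum of these eigenvalues thus contains a nonzero term $\e^6\ln^4\e$, and at least one $\mu_i^{(3)}$ has a pole at zero. By the uniqueness in Theorem~\ref{thind}, the expansion \eqref{conj} cannot hold.
\end{proof}

\end{document}
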